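\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title{A triangular basis for 2-adic modular forms with small level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We give a short proof of Kilford's theorem that, in every integer weight of the appropriate parity, the slopes of~$U_2$ on cuspidal overconvergent modular forms are $2,4,6,\ldots$ for the character of conductor~$4$, and $1,2,3,\ldots$ for a character of conductor~$8$. We write down a basis of monomials in theta series in which the matrix of~$U_2$ is unitriangular modulo~$2$, once its $n$th column has been divided by~$4^n$ or~$2^n$ respectively.

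The first members of this basis span the classical cusp forms. The classical slopes, and the splitting of the Hecke polynomials over~$\Q_2$, therefore follow without any use of overconvergent forms.

\section{Introduction}

\begin{definition}
Fix an embedding of~$\overline{\Q}$ into~$\C_2$, and let~$v$ be the valuation on~$\C_2$ with~$v(2)=1$. Let~$U=U_2$ be the operator $\sum a_nq^n\mapsto\sum a_{2n}q^n$. The \emph{slopes} of~$U$ on a space of modular forms are the valuations of its nonzero eigenvalues, listed with multiplicity.
\end{definition}

Write~$\tau$ for the Dirichlet character of conductor~$4$, and~$\chi$ for the even one of conductor~$8$. We give a new proof of the following results of Kilford~\cite{kilford}, and of their overconvergent counterpart, Theorem~\ref{main} below.

\begin{theorem}
\label{classical}
For odd~$k\ge5$, the slopes of~$U$ on~$S_k(\Gamma_0(4),\tau)$ are
\[
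2,4,\ldots,k-3.
\]
For all~$k\ge3$, the slopes of~$U$ on~$S_k(\Gamma_0(8),\chi\tau^k)$ are
\[
1,2,\ldots,k-2.
\]
\end{theorem}

\begin{corollary}
\label{field}
Every normalised eigenform in one of these spaces has its $q$-expansion in~$\Q_2[[q]]$. The characteristic polynomials of~$U$ and of the~$T_p$ on these spaces split over~$\Q_2$.
\end{corollary}

We treat the two levels together. Throughout, $N$ is~$4$ or~$8$, $d$ is an arbitrary integer, and
\[
r=8/N,\qquad k=1+rd,\qquad
\psi=\begin{cases}\tau&\text{if }N=4,\\ \chi\tau^k&\text{if }N=8.\end{cases}
\]
We will construct a form~$f_0$ of weight~$k$ and character~$\psi$, and a modular function~$u$, such that
\[
\frac{U(f_0u^n)}{2^{rn}f_0}\equiv u^{\lceil n/2\rceil}(1+u)^{\lfloor n/2\rfloor}\pmod{2\Z[[u]]}.
\]
The right-hand side is monic of degree~$n$, and this forces the $n$th slope to be~$rn$.

\section{Previous work}

The smallest slope was found by Emerton~\cite{emerton}, and the whole sequence by Kilford~\cite{kilford}. Kilford expands a twist of~$U$ in a parameter on~$X_0(2N)$, using identities which are checked by Sturm's bound. Half of the columns of the resulting matrix vanish, so he extracts a submatrix and rescales it; at level~$8$ the weights divisible by~$4$ are treated separately. The central step, for which he credits Chapman, is an elimination argument showing that the leading minors are units. The classical statement is then obtained from Coleman's theorem~\cite{coleman} that forms of small slope are classical. Buzzard's notes~\cite{buzzard} give an account of level~$4$, which also reaches the classical forms through Coleman's theorem.

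The result was later extended, by a study of the overconvergence of the Eisenstein family, to a whole region of weight space. For integer weights the extension reads as follows; we do not use it.

\begin{theorem}[Buzzard--Kilford~\cite{buzzard-kilford}, Theorem~B]
Let~$\varepsilon$ be a character of $2$-power conductor with~$\varepsilon(-1)=(-1)^k$, and suppose that $t=v(5^k\varepsilon(5)-1)$ is less than~$3$. Then the cuspidal overconvergent slopes in weight~$k$ and character~$\varepsilon$ are $t,2t,3t,\ldots$.
\end{theorem}

Roe~\cite{roe} proved an analogue for the prime~$3$, and Liu, Wan and Xiao~\cite{lwx} found unions of arithmetic progressions near the boundary of weight space for definite quaternion algebras.

Two ideas below come from~\cite{kilford}. One is to expand~$U$ in a uniformiser and apply Serre's formula for the characteristic series, a method which goes back to Emerton and to Smithline~\cite{smithline}. The other is to exploit a series containing only odd powers of~$q$, whose square can be pulled out of~$U$. A matrix with triangular reduction appears in Kilford's later work on~$U_5$ at level~$25$~\cite{kilford5}. The theta identities that we need are due to Gauss and Jacobi.

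What is new here is the choice of basis and the resulting formula for~$U$. One calculation by hand covers both levels and all weights. The only determinants which arise are those of triangular matrices, and Coleman's theorem is not needed.

\section{Overconvergent modular forms}

We first build the basis, and then check that it spans the classical and the overconvergent cusp forms. Let~$V$ be the substitution~$q\mapsto q^2$. We call a series \emph{even} or \emph{odd} if it involves only even or only odd powers of~$q$. The operator~$U$ kills odd series, and
\begin{equation}
\label{UV}
U(f\cdot V(g))=U(f)\cdot g.
\end{equation}
Put
\[
\theta_2(q)=\sum_{n\in\Z+1/2}q^{n^2},\qquad \theta_3(q)=\sum_{n\in\Z}q^{n^2},
\]
\[
a=\theta_3(q)^2,\quad b=\theta_3(-q)^2,\quad c=\theta_2(q)^2,\quad A=V(a),\quad C=V(c).
\]
Then~$A=1+\cdots$ is even and~$C=4q+\cdots$ is odd. We have the duplication formulae
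\begin{equation}
\label{dup}
a=A+C,\qquad b=A-C,\qquad c=2\theta_2(q^2)\theta_3(q^2),
\end{equation}
and hence $c^2=4AC=a^2-b^2$. The first and third formulae come from writing $m^2+n^2=2(\frac{m+n}{2})^2+2(\frac{m-n}{2})^2$, and the second is the first with~$-q$ in place of~$q$. We also recall Jacobi's identity
\begin{equation}
\label{jacobi}
(abc)^4=256\,\Delta(q^2),
\end{equation}
which shows that the theta series have no zeros in the upper half-plane.

\begin{definition}
Define~$G$, $x$ and~$y$ by the table
\[
\begin{array}{c|ccc}
 & G & x & y\\ \hline
N=4 & a & c^2 & b^2\\
N=8 & \theta_3(q)\theta_3(q^2) & C & b
\end{array}
\]
and put~$u=x/y$ and $f_n=Gx^ny^{d-n}=f_0u^n$ for~$n\ge0$.
\end{definition}

It is classical that $a\in M_1(\Gamma_0(4),\tau)$, that $c^2\in M_2(\Gamma_0(4))$, and that $\theta_3(q)\theta_3(q^2)\in M_1(\Gamma_0(8),\chi\tau)$. By~\eqref{dup}, $x$ and~$y$ therefore lie in $M_r(\Gamma_0(N),\tau^r)$. So~$u$ is a function on~$X_0(N)$, and~$f_n$ is a modular form of level~$N$, weight~$k$ and character~$\psi$, possibly with poles at cusps. Its $q$-expansion lies in~$\Z[[q]]$ and has order exactly~$n$.

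\begin{lemma}
\label{classical-basis}
If~$d\ge2$, then $f_1,\ldots,f_{d-1}$ is a basis of~$S_k(\Gamma_0(N),\psi)$.
\end{lemma}

\begin{proof}
The square of~$Gxy$ is $a^2b^4c^4$ or $ab^2c^2C/4$, so~$Gxy$ is a cusp form by~\eqref{jacobi}. Hence so is $f_n=Gxy\cdot x^{n-1}y^{d-1-n}$ for $1\le n\le d-1$. These forms have distinct orders in~$q$, so they are independent. By the dimension formula of Cohen and Oesterl\'e~\cite[Th\'eor\`eme~1]{cohen-oesterle}, the space has dimension $N(k-1)/8-1=d-1$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{classical} or Corollary~\ref{field}. We work over~$\C_2$, and fix a rational number~$w$ in the range $0<w<\min(r/6,1/4)$ used in~\cite{kilford}.

\begin{definition}
Consider the locus $v(E_4)\le4w$ in~$X_0(N)$; since $j=E_4^3/\Delta$, it consists of the cusps and the points with $v(j)\le12w$. Let~$Z(w)$ be its connected component containing~$\infty$.

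A \emph{$w$-overconvergent form} of weight~$k$ and character~$\psi$ is a section of~$\omega^k$ over the preimage of~$Z(w)$ in~$X_1(N)$, on which the diamond operators act through~$\psi$. It is \emph{cuspidal} if it vanishes at the cusps of that preimage.
\end{definition}

If~$F$ is any such form without zeros, then the whole space is $F\cdot\mathcal{O}(Z(w))$. The definition is phrased in this way in~\cite{kilford}, with an Eisenstein series for~$F$.

\begin{lemma}
\label{banach-basis}
Let $s=2r-12w$, so that $0<s<2r$, and choose~$\rho\in\C_2$ with~$v(\rho)=s$. The forms~$\rho^{-n}f_n$, for~$n\ge1$, are an orthonormal Banach basis of the cuspidal $w$-overconvergent forms of weight~$k$ and character~$\psi$, where~$f$ is given the supremum norm of~$f/f_0$.
\end{lemma}

\begin{proof}
Write~$u_N$ for the function~$u$ of level~$N$. The expression for the $j$-invariant in terms of Legendre's parameter $\lambda=c^2/a^2$ is $V(j)=256(1+h)^3/h$, where $h=\lambda^2/(1-\lambda)$. By~\eqref{dup},
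\[
h=\frac{c^4}{a^2b^2}=\frac{16A^2C^2}{(A^2-C^2)^2}=16\,V(u_4+u_4^2)
\quad\text{and}\quad u_4=\frac{4AC}{(A-C)^2}.
\]
Therefore
\[
j=\frac{16(1+16u_4+16u_4^2)^3}{u_4(1+u_4)}\quad\text{and}\quad u_4=4u_8(1+u_8).
\]
Thus~$j$ has degree~$6$ in~$u_4$ and degree~$12$ in~$u_8$. These are the degrees of~$X_0(4)$ and~$X_0(8)$ over the $j$-line, so~$u$ identifies~$X_0(N)$ with~$\mathbf{P}^1$.

On the open disc~$v(u)>0$ the same formulae give $v(j)=2r-v(u)$. Hence~$Z(w)$ is the closed disc~$v(u)\ge s$, and its only cusp is~$\infty$, where~$u=0$. The form~$f_0=Gy^d$ has no zero or pole in the upper half-plane or at~$\infty$. So the $w$-overconvergent forms are $f_0\cdot\C_2\langle u/\rho\rangle$, and the cuspidal ones are those which vanish at~$u=0$.
\end{proof}

For the spectral theory we use the following standard result, which for finite matrices is linear algebra.

\begin{theorem}[Serre~\cite{serre}, Propositions~7, 11 and~12]
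\label{serre}
Let $M=(M_{m,n})$ be a bounded matrix over~$\C_2$ such that $\inf_n v(M_{m,n})\to\infty$ as~$m\to\infty$. With respect to an orthonormal basis, $M$ defines a compact operator, and
\[
\det(1-tM)=\sum_{n\ge0}(-1)^ne_nt^n,
\]
where~$e_n$ is the sum of the principal $n\times n$ minors of~$M$. The reciprocals of the zeros of this entire series are the nonzero eigenvalues, with their algebraic multiplicities.
\end{theorem}

We can now state the main theorem of~\cite{kilford}. The weight may be negative.

\begin{theorem}
\label{main}
The slopes of~$U$ on the cuspidal $w$-overconvergent forms of weight~$k$ and character~$\psi$ are $r,2r,3r,\ldots$, each occurring once. That is, they are
\begin{enumerate}
\item $2,4,6,\ldots$ for every odd integer~$k$ and the character~$\tau$;
\item $1,2,3,\ldots$ for every integer~$k$ and the character~$\chi\tau^k$.
\end{enumerate}
\end{theorem}

\section{A triangularity condition on matrices}

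All of the results will follow from this description of the matrix of~$U$.

\begin{theorem}
\label{triangular}
There are integers~$\beta_{m,n}$, which vanish for~$n>2m$, such that
\[
U(f_n)=2^{rn}\sum_{m\ge1}\beta_{m,n}f_m\qquad(n\ge1).
\]
Modulo~$2$, the matrix~$(\beta_{m,n})$ is upper triangular with ones on the diagonal.
\end{theorem}

The two levels behave alike because they satisfy the same four identities.

\begin{lemma}
\label{four}
Let~$\xi=x/2^r$. Then
\[
U(G)=G,\quad U(G\xi)=Gx,\quad \xi^2=V(x(x+y)),\quad y=V(y+2x)-2\xi.
\]
\end{lemma}

\begin{proof}
We use~\eqref{dup}. If~$N=4$, then~$\xi=AC$ and~$x+y=a^2$. The even parts of $G=A+C$ and $G\xi=A^2C+AC^2$ are $A=V(G)$ and $AC^2=V(Gx)$. Also $\xi^2=V(c^2a^2)$ and $y=(A-C)^2=V(a^2+c^2)-2\xi$.

If~$N=8$, then~$\xi=C/2$, $x+y=A$ and~$y+2x=a$. The even and odd parts of~$\theta_3(q)$ are~$\theta_3(q^4)$ and~$\theta_2(q^4)$. Since~$\xi$ is odd, it follows that
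\[
U(G)=\theta_3(q^2)\theta_3(q)=G,\qquad U(G\xi)=\theta_2(q^2)\theta_3(q)\cdot c/2=GC.
\]
Also $\xi^2=V(c^2/4)=V(CA)$ and $y=A-C=V(a)-2\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangular}]
Let $p_n(u)=u^{\lceil n/2\rceil}(1+u)^{\lfloor n/2\rfloor}$. The first three identities of Lemma~\ref{four}, together with~\eqref{UV}, give
\[
U(G\xi^n)=Gx^{\lceil n/2\rceil}(x+y)^{\lfloor n/2\rfloor}=Gy^np_n(u).
\]
The fourth identity and the binomial theorem give
\[
f_n=2^{rn}G\xi^ny^{d-n}=2^{rn}\sum_{i\ge0}(-2)^i\binom{d-n}{i}\,G\xi^{n+i}\,V(y+2x)^{d-n-i}.
\]
This converges $q$-adically even when~$d-n<0$, because~$\xi$ and~$y+2x$ have constant terms~$0$ and~$1$. Applying~$U$ to each term, we obtain
\begin{equation}
\label{formula}
U(f_n)=2^{rn}f_0\sum_{i\ge0}(-2)^i\binom{d-n}{i}\,p_{n+i}(u)\,(1+2u)^{d-n-i}.
\end{equation}
The sum lies in $u^{\lceil n/2\rceil}\Z[[u]]$; let~$\beta_{m,n}$ be its coefficient of~$u^m$. Modulo~$2$ the sum is~$p_n(u)$, which is monic of degree~$n$.
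\end{proof}

\begin{proof}[Proof of Theorems~\ref{classical} and~\ref{main}]
Let $M=(2^{rn}\beta_{m,n})$, where the indices run from~$1$ to~$d-1$ in the classical case, and over all positive integers in the overconvergent case.

In the classical case, $U$ preserves~$S_k(\Gamma_0(N),\psi)$ and expansions in the~$f_m$ are unique, so~$M$ is the matrix of~$U$ in the basis of Lemma~\ref{classical-basis}. In the overconvergent case, the matrix of~$U$ in the basis of Lemma~\ref{banach-basis} is $(\rho^{m-n}M_{m,n})$, which has the same principal minors as~$M$. A nonzero entry has~$n\le2m$, and so has valuation at least
\[
s(m-n)+rn\ge m\cdot\min(s,2r-s).
\]
Hence Theorem~\ref{serre} applies. In both cases, then, $\det(1-tU)=\sum(-1)^ne_nt^n$ with
\[
e_n=\sum_{\#I=n}2^{r\sum_{i\in I}i}\,\det(\beta_{i,i'})_{i,i'\in I},
\]
where~$I$ runs over sets of indices.

The set $I=\{1,\ldots,n\}$ has a strictly smaller sum than any other, and its determinant is odd by Theorem~\ref{triangular}. Therefore $v(e_n)=r(1+2+\cdots+n)$, and the $n$th side of the Newton polygon has length~$1$ and slope~$rn$. This proves Theorem~\ref{main}. In the classical case the last slope is $r(d-1)=k-1-r$, which proves Theorem~\ref{classical}.
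\end{proof}

Since the nonzero eigenvalues are simple and the~$T_p$ commute with~$U$, each slope belongs to exactly one normalised Hecke eigenform.

\begin{proof}[Proof of Corollary~\ref{field}]
The eigenvalues of the finite integer matrix~$M$ have distinct valuations, so each is fixed by $\mathrm{Gal}(\overline{\Q}_2/\Q_2)$. Each eigenspace is therefore a line spanned by a $\Q_2$-linear combination of $f_1,\ldots,f_{d-1}\in\Z[[q]]$, and the normalised eigenform on it lies in~$\Q_2[[q]]$. These eigenforms are a basis, and their Hecke eigenvalues are among their coefficients.
\end{proof}

For example, if~$d=3$ then~\eqref{formula} gives
\[
M=\begin{pmatrix}-3&1\\-4&1\end{pmatrix}\begin{pmatrix}2^r&0\\0&2^{2r}\end{pmatrix}.
\]
The characteristic polynomial of~$U$ is thus $T^2-4T+64$ on~$S_7(\Gamma_0(4),\tau)$, with slopes~$2$ and~$4$, and $T^2+2T+8$ on~$S_4(\Gamma_0(8),\chi)$, with slopes~$1$ and~$2$.

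\end{document}
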